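\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\hP}{\widehat P}

\title{A Short Proof of the Kahn--Saks Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a finite poset $P$ with a uniformly random linear extension $\prec$, let $\delta(P)$ be the largest value of $\min(\PP(x\prec y),\PP(y\prec x))$. Aires~\cite{Air} recently proved the conjecture of Kahn and Saks that $\delta(P)$ tends to $1/2$ as the width grows (Theorem~\ref{thm:ks}). He did so by showing that every sufficiently wide poset contains either $k$ elements in nearly uniform order, or one element placed nearly uniformly among $t$ others whose order is nearly fixed (Theorem~\ref{thm:main}). We give a short proof of both results from the theorems of Pr\'ekopa and Ramsey. When the first configuration is absent, a translation argument in the order polytope produces a chain whose average heights are closely spaced, and the $t$ elements of the second configuration are taken from this chain.
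\end{abstract}

\section{Introduction}

Throughout, $P$ is a poset with $n\ge1$ elements and $w(P)$ is its \emph{width}, the largest size of an antichain. We write $<$ for the order of $P$, and $\prec$ for a uniformly random \emph{linear extension}, that is, a total order containing $<$. The survey~\cite{CP} gives the background. The \emph{balancing coefficient} of $P$ is
\[
 \delta(P)=\max_{x,y}\min\bigl(\PP(x\prec y),\PP(y\prec x)\bigr).
\]

The 1/3--2/3 Conjecture~\cite{Kis,Fre,Lin} asserts that $\delta(P)\ge1/3$ unless $P$ is a chain. Kahn and Saks~\cite{KS} proved the bound $3/11$, which was improved in~\cite{BFT} and~\cite{ACPP}. Kahn and Saks also conjectured that wide posets have almost perfectly balanced pairs. Koml\'os~\cite{Kom} confirmed this for posets with $\Omega(n)$ minimal elements, and Aires and Kahn~\cite{AK} for posets with width $\Omega(n)$ or with $\omega(\log n)$ minimal elements. The full conjecture was settled in 2026.

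\begin{theorem}[Aires~\cite{Air}]\label{thm:ks}
For each $\ep>0$, all posets of sufficiently large width satisfy $\delta(P)\ge1/2-\ep$.
\end{theorem}

This is a special case of a structural statement, for which we use the terminology of~\cite{Air}. A set $X\subseteq P$ is an \emph{$\ep$-pseudo antichain} if the law of $\prec$ on $X$ is within total variation distance $\ep$ of the uniform law on all orders of $X$. It is an \emph{$\ep$-pseudo insertor} if, for some labelling $X=\{v,u_1,\dots,u_t\}$, this law is within total variation distance $\ep$ of the uniform law on the $t+1$ orders with $u_1\prec\dots\prec u_t$.

\begin{theorem}[Aires~\cite{Air}]\label{thm:main}
Given $k\ge2$, $t\ge1$ and $\ep>0$, there is $W$ with the following property. If $w(P)>W$, then $P$ has an $\ep$-pseudo antichain of size $k$ or an $\ep$-pseudo insertor of size $t+1$.
\end{theorem}

When $k=2$ and $t=1$, both configurations are pairs with $|\PP(x\prec y)-1/2|\le\ep$, so Theorem~\ref{thm:ks} follows.

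Our purpose is to give a short proof of Theorem~\ref{thm:main}. The only earlier proof we know is that of~\cite{Air}. It first bounds the gaps between average heights, using Shepp's XYZ inequality~\cite{She} and Haqi's ideal inequality~\cite{Haq}. It then builds approximate translates of one coordinate of the order polytope, by a six-stage analysis of weighted means. The simpler argument in~\cite{ACPP} reaches only $1/e$ in place of $1/2$, and it also uses both inequalities. We need neither inequality, nor the translates.

The idea is to look for an actual chain of $P$. Take a random point of the order polytope, scaled so that consecutive coordinates are at mean distance $1$, and call a relation $x<y$ tight if its two coordinates differ by less than $1$. A translation shows that every cut of the poset is crossed by a tight relation with probability at least $1/2$. If there is no pseudo antichain, however, the relations of large length $U$ near a given height fall into $O(U^{1/2})$ classes, and by log-concavity each class contains a tight relation with probability $O(1/U)$. So these long relations cannot form a cut, and some chain passes through that height in short steps. An element far from this chain is spread thinly over its slots, which gives a pseudo insertor. We thus obtain slightly more than Theorem~\ref{thm:main} states: $u_1<\dots<u_t$ holds in $P$ itself.

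We keep two ideas from~\cite{Air}: that Koml\'os selection yields a doubling property (Lemma~\ref{lem:doubling}), and the choice of an extremal scale $R$ in~\eqref{eq:R}. Both are adapted here to an $L^1$ metric. We also use three facts from~\cite{AK}, which are identified and proved where they appear.

Sections~\ref{sec:tools} and~\ref{sec:selection} contain these preliminaries. Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to the existence of the chain (Theorem~\ref{thm:chain}), and Section~\ref{sec:chain} finds the chain.

\section{Common Tools}\label{sec:tools}

Let $\hP$ be $P$ with a new minimum $\hat0$ and a new maximum $\hat1$. For $\lambda>0$, put
\[
 \mathcal O_\lambda=\{z\in\RR^{\hP}: z_{\hat0}=0,\ z_{\hat1}=\lambda,\ z_x\le z_y\text{ whenever }x<y\}.
\]
This is the $n$-dimensional \emph{order polytope}~\cite{Sta}, dilated by $\lambda$. Let $Z$ be uniform in $\mathcal O_{n+1}$. The linear extensions divide this polytope into congruent simplices, so we may take $\prec$ to be the order of the coordinates of $Z$. If $f(x)\in\{0,\dots,n+1\}$ is the position of $x$ in this order, then $\EE[Z_x\mid f]=f(x)$. For $x,y\in\hP$, define
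\[
 h(x)=\EE Z_x,\qquad \Delta(x,y)=|h(x)-h(y)|,\qquad
 \rho(x,y)=\EE|Z_x-Z_y|=\EE|f(x)-f(y)|.
\]
We call $h(x)$ the \emph{height} of $x$. The function $\rho$ is a metric in which distinct elements are at distance at least $1$; all distances and diameters below refer to $\rho$. Note that
\begin{equation}\label{eq:comparable}
 \rho(x,y)\ge\Delta(x,y),\quad\text{with equality if $x$ and $y$ are comparable.}
\end{equation}

Pr\'ekopa's theorem~\cite{Pre} says that integrating a log-concave function over some of its variables leaves a log-concave function of the others. It follows that each difference $Z_x-Z_y$ is constant or has a log-concave density. Applied to the indicator of the convex set $\{(z,s):z\in\mathcal O_{n+1},\ \phi(z)\ge s\}$, it also shows that
\begin{equation}\label{eq:survival}
 s\mapsto\PP(\phi(Z)\ge s)\ \text{ is log-concave for every concave function }\phi.
\end{equation}
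The next two estimates are known: the first is \cite[Lemma 4.4]{AK}, and the second is a case of Borell's lemma~\cite{Bor}.

\begin{lemma}\label{lem:onedim}
For distinct $x,y\in\hP$ and $s>0$,
\begin{align}
 \PP(|Z_x-Z_y|\le s)&\le 3s/\rho(x,y),\label{eq:small}\\
 \PP(|Z_x-Z_y|\ge s)&\le 2^{1-s/(6\rho(x,y))}.\label{eq:tail}
\end{align}
\end{lemma}
\begin{proof}
Write $V=Z_x-Z_y$ and $\rho=\EE|V|$. Both bounds are clear if $V$ is constant, so let $g$ be its log-concave density. When $a$ and $b$ have the same sign, $g(u)g(u+a+b)\le g(u+a)g(u+b)$. Integrating over all such $a,b$ gives $g(u)\,\EE|V-u|\le1$. Hence $g(u)\le3/(2\rho)$ for $|u|\le\rho/3$. This proves~\eqref{eq:small} for $s\le\rho/3$, and for larger $s$ it is trivial.

The function $G(s)=\PP(V\ge s)$ is log-concave, and Markov's inequality gives $G(-3\rho)\ge2/3$ and $G(3\rho)\le1/3$. Thus $G(s)\le2^{-s/(6\rho)}$ for $s\ge3\rho$. Adding the same bound for $-V$ proves~\eqref{eq:tail} for $s\ge3\rho$, and for smaller $s$ it is trivial.
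\end{proof}

If $y$ lies between $x$ and $z$ in $\prec$, then for any $s>0$ either $|Z_x-Z_y|\le s$ or $|Z_x-Z_z|>s$. Take $s=\sqrt{\rho(x,y)\rho(x,z)}$. Then~\eqref{eq:small} and Markov's inequality give, for distinct $x,y,z$,
\begin{equation}\label{eq:between}
 \PP(y\text{ lies between }x\text{ and }z)\le4\sqrt{\rho(x,z)/\rho(x,y)}.
\end{equation}

A \emph{relation} is any pair $x<y$ in $\hP$, not necessarily a cover. It is \emph{tight} if $Z_y-Z_x<1$. A \emph{cut} is a set $S\subset\hP$ that contains $\hat0$ but not $\hat1$, and the relation $x<y$ \emph{leaves} $S$ if $x\in S$ and $y\notin S$. The following lemma is a continuous relative of the recurrence of Edelman, Hibi and Stanley~\cite{EHS}; see also the network flow in~\cite{Iri}. It is important for us that $S$ need not be an ideal (a downward closed set).

\begin{lemma}\label{lem:cut}
For every cut $S$, the probability that no relation leaving $S$ is tight is at most $1/2$. If $S$ is an ideal, this probability is at least $1/e$.
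\end{lemma}
\begin{proof}
Let $E\subseteq\mathcal O_{n+1}$ be the event in question. Subtract $1$ from every coordinate outside $S$. For a relation $x<y$, the difference $z_y-z_x$ drops by $1$ if the relation leaves $S$, and otherwise does not drop. So this translation maps $E$ into $\mathcal O_n$, and
\[
 \PP(E)\le\frac{\operatorname{vol}\mathcal O_n}{\operatorname{vol}\mathcal O_{n+1}}=\Bigl(\frac n{n+1}\Bigr)^n\in\Bigl[\frac1e,\frac12\Bigr].
\]
If $S$ is an ideal, only the relations leaving $S$ are affected. The translation then maps $E$ onto $\mathcal O_n$, so equality holds.
\end{proof}

Width enters the proof only through the next lemma, a form of the window inequality \cite[Theorem 5.4]{AK}.

\begin{lemma}\label{lem:width}
Some $x\in P$ satisfies $\rho(x,y)\ge w(P)/4$ for all $y\in\hP\setminus\{x\}$.
\end{lemma}
\begin{proof}
Let $A\subseteq P$ be an antichain of size $w=w(P)$. For $x\in A$, put $Q_x=\max_{y<x}Z_y$ and $L_x=\min_{y>x}Z_y-Q_x$, and let $L=\sum_{x\in A}L_x$. Given the coordinates outside $A$, the variables $Z_x-Q_x$ are independent and uniform on $[0,L_x]$.

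The set $S=\{y\in\hP: y\not\ge x\text{ for all }x\in A\}$ is a cut and an ideal, and every relation $y<x$ with $x\in A$ leaves it. By Lemma~\ref{lem:cut}, Cauchy--Schwarz, and the inequality $e^{-u}\le1/(eu)$,
\[
 \frac1e\le\PP(Z_x-Q_x\ge1\text{ for all }x\in A)
 \le\EE\exp\Bigl(-\sum_{x\in A}\frac1{L_x}\Bigr)
 \le\EE e^{-w^2/L}\le\frac{\EE L}{ew^2}.
\]
So $\EE L_x\ge w$ for some $x\in A$. A uniform point of an interval of length $L_x$ has mean distance at least $L_x/4$ from any fixed point. Conditioning on all coordinates except $Z_x$ therefore gives $\rho(x,y)\ge\EE L_x/4\ge w/4$ for $y\ne x$.
\end{proof}

\section{Koml\'os selection}\label{sec:selection}

The following selection principle is due to Koml\'os~\cite{Kom} for $k=2$ and to Aires and Kahn \cite[Theorem 8.1]{AK} in general. We state it essentially as in \cite[Section 3]{Air}. The block averaging in the proof is the usual argument for Ryll-Nardzewski's theorem~\cite{RN} that spreadable sequences are exchangeable.

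We use Ramsey's theorem~\cite{Ram}: given $j,c,\ell$, every coloring of the $j$-subsets of a sufficiently large set with $c$ colors is constant on the $j$-subsets of some $\ell$-element set.

\begin{theorem}\label{thm:selection}
Given $k\ge2$ and $0<\ep<1$, there is $N\ge k$ with the following property. If real random variables $V_1,\dots,V_N$ satisfy
\[
 \EE|V_i|\le1,\qquad \PP(|V_i-V_j|\le s)\le12s\quad(i\ne j,\ s>0),
\]
then some $k$ of them take each of their $k!$ strict orders with probability at least $(1-\ep)/k!$.
\end{theorem}
\begin{proof}
Put $s=\ep/(12k^2)$. Divide $[-1/s,1/s]$ into $\lceil2/s^2\rceil$ equal intervals. These intervals and the two remaining half-lines are the \emph{cells}, ordered from left to right. Let $C_i$ be the cell containing $V_i$. Among any $k$ of the variables, two share a cell with probability at most $ks+12\binom k2s\le\ep/2$.

Let $m$ be large; the implied constants below depend only on $k$. Color each pair and each $k$-set of indices, listed in increasing order, by the joint law of the corresponding $C_i$, with all probabilities rounded down to multiples of $1/m$. If $N$ is large enough, two applications of Ramsey's theorem give $km$ indices on which both colorings are constant. Split them into consecutive blocks $J_1,\dots,J_k$ of size $m$. For a cell $c$, let $F_r(c)$ be the fraction of $i\in J_r$ with $C_i=c$.

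For distinct selected indices $i,j$, the probabilities $\PP(C_i=C_j=c)$ agree up to $1/m$. Hence the numbers $\EE[F_r(c)F_{r'}(c)]$, including those with $r=r'$, agree up to $O(1/m)$, and
\[
 \EE\bigl(F_r(c)-F_1(c)\bigr)^2=O(1/m).
\]
Fix $i_r\in J_r$ for each $r$. All such choices have the same color, so averaging over them gives
\[
 \PP(C_{i_1}=c_1,\dots,C_{i_k}=c_k)
 =\EE\prod_{r=1}^kF_r(c_r)+O(1/m)
 =\EE\prod_{r=1}^kF_1(c_r)+O(m^{-1/2}).
\]
The last expectation is symmetric in $c_1,\dots,c_k$. Thus, for $m$ large in terms of $k$ and $\ep$, the probabilities of the $k!$ strict orders of $C_{i_1},\dots,C_{i_k}$ differ by at most $\ep/(2\cdot k!)$. Their sum is at least $1-\ep/2$, so each is at least $(1-\ep)/k!$. Variables in distinct cells are ordered as their cells are, which finishes the proof.
\end{proof}

Call $P$ \emph{$D$-doubling} if, whenever $0<r\le U$, every subset of $\hP$ of diameter at most $U$ can be partitioned into at most $(2U/r)^D$ sets of diameter at most $r$. The next lemma is the analogue for $\rho$ of the covering lemma in \cite[Section 3]{Air}.

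\begin{lemma}\label{lem:doubling}
Given $k\ge2$ and $0<\ep<1$, there is $D\ge1$ such that every poset with no $\ep$-pseudo antichain of size $k$ is $D$-doubling.
\end{lemma}
\begin{proof}
Take $N$ from Theorem~\ref{thm:selection}. Let $B\subseteq\hP$ be nonempty with diameter at most $U$, fix $b\in B$, and let $X$ be a maximal subset of $B$ whose pairwise distances exceed $U/4$. By~\eqref{eq:small}, the variables $V_x=(Z_x-Z_b)/U$, $x\in X$, satisfy the two bounds in Theorem~\ref{thm:selection}.

If $|X|\ge N$, then some $k$ elements take each order with probability at least $(1-\ep)/k!$. They are pairwise incomparable, so they lie in $P$, and they form an $\ep$-pseudo antichain. Hence $|X|<N$. Assigning each element of $B$ to a nearest member of $X$ splits $B$ into at most $N$ sets of diameter at most $U/2$. Repeating this $\lceil\log_2(U/r)\rceil$ times proves the lemma with $D=\log_2N$.
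\end{proof}

\section{Reduction to chains with small gaps}\label{sec:reduction}

Following \cite[Section 6]{Air}, we consider the largest scale at which fluctuations outweigh differences in height. Put
\begin{equation}\label{eq:R}
 R=\max\{\rho(x,y):x,y\in\hP,\ \rho(x,y)\ge2\Delta(x,y)\},
\end{equation}
where $x=y$ is allowed. By definition,
\begin{equation}\label{eq:scale}
 \rho(x,y)\le\max\{R,2\Delta(x,y)\}\qquad\text{for all }x,y\in\hP.
\end{equation}

\begin{theorem}\label{thm:chain}
Given $D\ge1$ and $0<\eta\le1/2$, there is $T_0$ with the following property. Let $P$ be $D$-doubling, let $T\ge\max\{R,T_0\}$, and let $[a,b]\subseteq[0,n+1]$ have length at most $2T/\eta$. Then $\hP$ contains a chain $y_0<\dots<y_q$ with
\[
 h(y_0)\le a,\qquad h(y_q)\ge b,\qquad \Delta(y_{i-1},y_i)\le\eta T\quad(1\le i\le q).
\]
\end{theorem}

Aires and Kahn \cite[Question 12.2]{AK} asked for a chain crossing all of $[0,n+1]$ with gaps $O(w(P))$, and Haqi~\cite{Haq} showed that there need not be one. Theorem~\ref{thm:chain} differs in being local, and in measuring the gaps against $R$.

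\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\ep<1$. Put $\beta=\ep/(t+1)$ and $\eta=(\beta/12)^2$. Take $D$ from Lemma~\ref{lem:doubling}, and let $W=T_0(D,\eta)$. Suppose that $w(P)>W$ and that $P$ has no $\ep$-pseudo antichain of size $k$, so that $P$ is $D$-doubling.

Put $T=\max\{R,w(P)\}$. If $T=R$, let $x,x'$ attain the maximum in~\eqref{eq:R}. Otherwise, let $x=x'$ be the element given by Lemma~\ref{lem:width}. In both cases $\Delta(x,x')\le T/2$. Theorem~\ref{thm:chain} supplies a chain $y_0<\dots<y_q$ for the interval
\[
 [a,b]=[h(x)-T/\eta,\ h(x)+T/\eta]\cap[0,n+1],
\]
and $q\ge1$ because $a<b$. We claim that some $v\in\{x,x'\}$ satisfies
\begin{equation}\label{eq:far}
 \rho(v,y_i)\ge T/8\qquad(0\le i\le q).
\end{equation}
If $T=R$ and the claim fails, choose $i,j$ with $\rho(x,y_i)<T/8$ and $\rho(x',y_j)<T/8$. Then~\eqref{eq:comparable} gives the contradiction
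\[
 T=\rho(x,x')<\rho(y_i,y_j)+T/4=\Delta(y_i,y_j)+T/4<\Delta(x,x')+T/2\le T.
\]
In the other case, $x$ is at distance at least $T/4$ from every other element. Each $y_i$ is within $\eta T<T/4$ of a neighbor in the chain, so $x$ is not in the chain, and $v=x$ satisfies~\eqref{eq:far}.

The extension $\prec$ places $v$ in one of the $q+2$ slots determined by the chain. We show that each slot has probability at most $\beta$. For the inner slots, \eqref{eq:between} and~\eqref{eq:far} give
\[
 \PP(y_{i-1}\prec v\prec y_i)\le4\sqrt{\rho(y_i,y_{i-1})/\rho(y_i,v)}\le4\sqrt{8\eta}\le\beta.
\]
If $a=0$, then $y_0=\hat0$ and the bottom slot has probability zero. Otherwise $h(y_0)\le h(x)-T/\eta$. Choose $p$ in the chain with $\Delta(p,x)\le\eta T$. Then $\rho(p,y_0)\ge T/(2\eta)$. Also $\Delta(p,v)\le T$, so $\rho(p,v)\le2T$ by~\eqref{eq:scale}. Since $v\prec y_0$ puts $y_0$ between $p$ and $v$, \eqref{eq:between} gives
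\[
 \PP(v\prec y_0)\le4\sqrt{\rho(p,v)/\rho(p,y_0)}\le8\sqrt\eta\le\beta.
\]
The top slot is symmetric.

Thus $\PP(v\prec y_i)$ rises from at most $\beta$ to at least $1-\beta$, in steps of at most $\beta<1/(t+1)$. For $1\le j\le t$, let $u_j$ be the first element of the chain at which it reaches $j/(t+1)$. Then
\[
 \frac j{t+1}\le\PP(v\prec u_j)<\frac j{t+1}+\beta<\frac{j+1}{t+1}.
\]
It follows that $u_1<\dots<u_t$. Moreover each $u_j$ is incomparable with $v$, so all these elements lie in $P$. The set $\{v,u_1,\dots,u_t\}$ has only $t+1$ possible orders, and each has probability within $\beta$ of $1/(t+1)$. As $(t+1)\beta=\ep$, it is an $\ep$-pseudo insertor.
\end{proof}

\section{Proof of Theorem~\ref{thm:chain}}\label{sec:chain}

\begin{proof}
Put $\gamma=\eta^2/6$. In this proof, ``large'' means large in terms of $D$ and $\eta$ only.

\medskip\noindent\textbf{Stage 1: Bound tight relations at one scale.}
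We claim that, if $U$ is large and $B\subseteq\hP$ has diameter at most $U$, then
\begin{equation}\label{eq:one-scale}
 \PP\bigl(\text{some relation $x<y$ in $B$ with $\Delta(x,y)\ge\gamma U$ is tight}\bigr)\le U^{-1/3}.
\end{equation}
Put $r=U^{1-1/(4D)}$ and $s=\gamma U/30$; we may assume $s\ge1$. By doubling, $B$ splits into at most $2^DU^{1/4}$ parts of diameter at most $r$. Doubling also gives $|B|\le(4U)^D$, because a set of diameter at most $1/2$ has at most one element. Let $E$ be the event that $|Z_z-Z_{z'}|\le s$ whenever $z$ and $z'$ lie in the same part. Since $s/r=\gamma U^{1/(4D)}/30$, the tail bound~\eqref{eq:tail} gives, for large $U$,
\[
 \PP(E^c)\le(4U)^{2D}\,2^{1-s/(6r)}\le1/5.
\]

Sort the relations in~\eqref{eq:one-scale} into classes according to the part containing $x$ and the part containing $y$. There are at most $4^DU^{1/2}$ classes. Fix a nonempty class, with a member $x_*<y_*$, and let $M$ be the minimum of $Z_y-Z_x$ over the class. On $E$ we have $M\ge Z_{y_*}-Z_{x_*}-2s$. By~\eqref{eq:small},
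\[
 \PP(Z_{y_*}-Z_{x_*}\le3s)\le\frac{9s}{\gamma U}=\frac3{10}.
\]
Hence $\PP(M\ge s)\ge1-1/5-3/10=1/2$.

Now $M$ is a concave function of $Z$, and $\PP(M\ge0)=1$ because every pair in the class is a relation of $\hP$. Interpolating between $0$ and $s$ with~\eqref{eq:survival} gives
\[
 \PP(M\ge1)\ge\PP(M\ge s)^{1/s}\ge2^{-1/s}\ge1-1/s.
\]
So the class contains a tight relation with probability at most $1/s$. The sum over all classes is at most $30\cdot4^D\gamma^{-1}U^{-1/2}$, which proves~\eqref{eq:one-scale} for large $U$.

\medskip\noindent\textbf{Stage 2: Sum over the scales.}
Call a relation $x<y$ \emph{long} if
\[
 h(x)<b,\qquad h(y)>a,\qquad \Delta(x,y)>\eta T.
\]
Every long relation has $2^j\eta T<\Delta(x,y)\le2^{j+1}\eta T$ for some integer $j\ge0$. Since $2\eta\le1$, both of its ends then lie in
\[
 B_j=\{z\in\hP: a-2^jT\le h(z)\le b+2^jT\}.
\]
Heights in $B_j$ differ by at most $2T/\eta+2^{j+1}T\le3\cdot2^jT/\eta$. By~\eqref{eq:scale} and $T\ge R$, the diameter of $B_j$ is at most $U_j=6\cdot2^jT/\eta$. Moreover $2^j\eta T=\gamma U_j$. If $T_0$ is large, then~\eqref{eq:one-scale} applies to every $B_j$, and
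\begin{equation}\label{eq:long}
 \PP(\text{some long relation is tight})\le\sum_{j\ge0}U_j^{-1/3}\le5T^{-1/3}<\frac12.
\end{equation}

\medskip\noindent\textbf{Stage 3: Construct the chain.}
Let $S$ be the set of top elements of all chains in $\hP$ that start at height at most $a$ and rise in height by at most $\eta T$ at each step. One-element chains are allowed, so $S$ contains every element of height at most $a$, including $\hat0$. We must show that $S$ has an element of height at least $b$.

Suppose that it does not. Then $\hat1\notin S$, so $S$ is a cut. If $x<y$ leaves $S$, then $h(x)<b$ because $x\in S$. Also $h(y)>a$ and $\Delta(x,y)>\eta T$, since otherwise $y$ would belong to $S$. So every relation leaving $S$ is long. By Lemma~\ref{lem:cut}, one of these relations is tight with probability at least $1/2$, contradicting~\eqref{eq:long}.
\end{proof}

\noindent\textit{Remark.} The proof also gives a better rate in Theorem~\ref{thm:ks}. Take $k=2$ and $t=1$, and let $\ep\to0$. The proof of Theorem~\ref{thm:selection} uses $O(\ep^{-2})$ cells and $m=\ep^{-O(1)}$, hence $c\le\exp(\ep^{-O(1)})$ colors. The standard Ramsey bound for graphs allows $N\le c^{2cm}$, so $D\le\exp(\ep^{-O(1)})$. The conditions on $U$ in Stage~1 hold for $U\ge(D/\gamma)^{CD}$ with $C$ an absolute constant, and $\gamma=\Theta(\ep^4)$. Thus $W\le\exp\exp(\ep^{-O(1)})$, and for some absolute $\alpha>0$,
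\[
 \delta(P)\ge1/2-O\bigl((\log\log w(P))^{-\alpha}\bigr).
\]
The rate stated in~\cite{Air} has a fivefold iterated logarithm.

\section*{AI Usage}
The argument and the text of this paper were produced by Claude, an AI model.

\begin{thebibliography}{99}
\bibitem{Air} M. Aires, \emph{Proof of the Kahn--Saks conjecture}, arXiv:2609.30895 (2026).
\bibitem{ACPP} M. Aires, S. H. Chan, I. Pak and G. Panova, \emph{Breaking the infinite barrier in the $\frac13$--$\frac23$ conjecture}, arXiv:2609.30888 (2026).
\bibitem{AK} M. Aires and J. Kahn, \emph{Balancing extensions in posets of large width}, arXiv:2509.11549 (2025).
\bibitem{Bor} C. Borell, \emph{Convex measures on locally convex spaces}, Ark. Mat. 12 (1974), 239--252.
\bibitem{BFT} G. R. Brightwell, S. Felsner and W. T. Trotter, \emph{Balancing pairs and the cross product conjecture}, Order 12 (1995), 327--349.
\bibitem{CP} S. H. Chan and I. Pak, \emph{Linear extensions of finite posets}, EMS Surv. Math. Sci. (2025).
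\bibitem{EHS} P. Edelman, T. Hibi and R. P. Stanley, \emph{A recurrence for linear extensions}, Order 6 (1989), 15--18.
\bibitem{Fre} M. L. Fredman, \emph{How good is the information theory bound in sorting?}, Theoret. Comput. Sci. 1 (1976), 355--361.
\bibitem{Haq} A. Haqi, \emph{On the gap of finite posets}, arXiv:2608.12678 (2026).
\bibitem{Iri} B. Iriarte Giraldo, \emph{Graph orientations and linear extensions}, arXiv:1405.4880 (2014).
\bibitem{KS} J. Kahn and M. Saks, \emph{Balancing poset extensions}, Order 1 (1984), 113--126.
\bibitem{Kis} S. S. Kislitsyn, \emph{A finite partially ordered set and its corresponding set of permutations}, Math. Notes 4 (1968), 798--801.
\bibitem{Kom} J. Koml\'os, \emph{A strange pigeon-hole principle}, Order 7 (1990), 107--113.
\bibitem{Lin} N. Linial, \emph{The information-theoretic bound is good for merging}, SIAM J. Comput. 13 (1984), 795--801.
\bibitem{Pre} A. Pr\'ekopa, \emph{On logarithmic concave measures and functions}, Acta Sci. Math. (Szeged) 34 (1973), 335--343.
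\bibitem{Ram} F. P. Ramsey, \emph{On a problem of formal logic}, Proc. London Math. Soc. (2) 30 (1930), 264--286.
\bibitem{RN} C. Ryll-Nardzewski, \emph{On stationary sequences of random variables and the de Finetti's equivalence}, Colloq. Math. 4 (1957), 149--156.
\bibitem{She} L. A. Shepp, \emph{The XYZ conjecture and the FKG inequality}, Ann. Probab. 10 (1982), 824--827.
\bibitem{Sta} R. P. Stanley, \emph{Two poset polytopes}, Discrete Comput. Geom. 1 (1986), 9--23.
\end{thebibliography}

\end{document}
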